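\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[Hausdorff measures and net measures of infinite linear IFS]
{On the comparison of Hausdorff measures with net measures generated by infinite linear IFS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coverings by cylinders of a generalized L\"uroth expansion may give a wrong value of the Hausdorff dimension. We determine the exact extent of this phenomenon. For every stochastic vector $Q_\infty$ and every pair of gauges $g,h$, we give a necessary and sufficient condition for the net $h$-measure to be absolutely continuous with respect to the Hausdorff $g$-measure. The condition becomes a series test for all gauges if the entropy is finite, and for all vectors if the gauges are powers. For the classical L\"uroth expansion the two $h$-measures cease to be comparable beyond the gauges $r\exp(C\sqrt{\ln(1/r)})$.

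For every $Q_\infty$ we then find all pairs formed by the Hausdorff dimension and the net dimension of a set, and we characterize the regions which arise in this way. Finally, we strengthen the superfractality of the set of essentially non-normal numbers to a statement about general gauges.
\end{abstract}

\maketitle

\section{Introduction}

The size of a set defined in terms of digits is most easily estimated by covering it with cylinders. For $s$-adic expansions this restriction changes Hausdorff measures only by bounded factors (see \cite{Bes,R} for the binary case). For expansions with an infinite alphabet even the dimension can change.

Let $Q_\infty=(q_0,q_1,\dots)$ be a stochastic vector with positive entries. The maps $F_i(x)=\sum_{j<i}q_j+q_ix$ form an infinite linear iterated function system (IFS) on $[0,1)$, which generates the $Q_\infty$-expansion. Up to a reflection, $q_i=\frac1{(i+1)(i+2)}$ gives the L\"uroth expansion. Let $\Phi$ be the family of all cylinders, including $[0,1)$.

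By a \emph{gauge} we mean a positive non-decreasing function $h$ on $(0,1]$ such that $h(0+)=0$ and $h(r)/r$ is non-increasing. The \emph{$h$-volume} of a family of intervals $\{I_j\}$ is $\sum h(|I_j|)$. The Hausdorff measure is denoted by $H^h(E)$. If only cylinders are allowed in its definition, one obtains the \emph{net measure} $H^h(E,\Phi)\ge H^h(E)$. For $h(r)=r^\beta$ we write $\beta$ in place of $h$, and $\dim_H(E,\Phi)$ is the corresponding critical exponent. The family $\Phi$ is \emph{faithful} if $\dim_H(E,\Phi)=\dim_HE$ for all $E\subset[0,1)$.

Peres and Torbin \cite{PT} discovered that continued fraction cylinders are not faithful; an effective counterpart is given in \cite{NAV}. Using Peres' method, Albeverio, Kondratiev, Nikiforov and Torbin \cite[Theorem 2]{AKNT} showed that under the condition
\begin{equation}\label{poly}
q_i\asymp(i+1)^{-m},\qquad m>1,
\end{equation}
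there is a set with $\dim_HE=0$ and $\dim_H(E,\Phi)\ge1/m$. They also gave a sufficient condition for faithfulness and asked for a criterion. Liu and Zhang \cite{LZ} found one: $\Phi$ is faithful if and only if, whenever $0<\delta<\alpha<1$, the inequality $\sum_{i=n}^{n+M}q_i^\alpha\le(\sum_{i=n}^{n+M}q_i)^{\alpha-\delta}$ holds for all large $n,M$. This criterion does not say which values the two dimensions can take. Nor does it compare the measures, and it is known from Cantor series that a faithful net can generate non-comparable measures \cite{AILT}.

Our first aim is to compare the measures. Call a pair of gauges $(g,h)$ \emph{separated} if there is a set $E$ with
\[
H^g(E)=0\qquad\text{and}\qquad H^h(E,\Phi)>0 .
\]
Theorem \ref{T1} characterizes separated pairs with no assumption on $Q_\infty$, $g$ or $h$. Theorem \ref{T2} turns this into a series test, which is valid for all pairs of gauges precisely when $Q_\infty$ has finite entropy (Proposition \ref{P}). For powers no assumption is needed. By Theorem \ref{T3}, the pair $(r^\alpha,r^\beta)$, $0<\alpha<\beta<1$, is separated if and only if
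\begin{equation}\label{W}
W(\alpha,\beta):=\sum_{i=0}^\infty q_i^\beta
\left(\sup_{j\le i\le k}\frac{q_j^\beta+\dots+q_k^\beta}{(q_j+\dots+q_k)^\alpha}\right)^{\frac{1-\beta}{\beta-\alpha}}=\infty .
\end{equation}

Our second aim is to describe all pairs $(\dim_HE,\dim_H(E,\Phi))$. Theorem \ref{T4} does so for every $Q_\infty$. After the substitution $t\mapsto t/(1-t)$ in both coordinates, these pairs fill the region between the diagonal and the graph of an explicit convex function. Theorem \ref{T5} determines which functions occur. In the last section we return to the set of essentially non-normal numbers, which has dimension one by \cite[Theorem 3]{AKNT}.

Our treatment of net contents adapts Falconer's method of large intersections \cite{Fal}, for which general gauges are discussed in \cite{Dur}. The selection of intervals in Theorem \ref{T1} is a variant of Melnikov's covering lemma (see \cite{OV}).

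Under condition \eqref{poly}, and so for the L\"uroth expansion with $m=2$, the results give the following picture.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|}\hline
Gauges near $0$ & The pair is separated\\ \hline
$g$ arbitrary, $h=r^{1/m}$ & always\\ \hline
$g=r^\alpha$, $h=r^\beta$, $0<\alpha<\beta<1$ & iff $\frac\beta{1-\beta}-\frac\alpha{1-\alpha}\le\frac1{m-1}$\\ \hline
$g=h=r\exp(\ln^\gamma\frac1r)$, $0<\gamma<1$ & iff $\gamma>\frac12$\\ \hline
\end{tabular}
\end{center}

\section{On net measures generated by the $Q_\infty$-expansion}

For a finite, possibly empty, word $w=w_1\dots w_n$ over $\mathbb N_0$, put $F_w=F_{w_1}\circ\dots\circ F_{w_n}$, $\Delta_w=F_w([0,1))$ and $q_w=|\Delta_w|$. The cylinders $\Delta_{wi}$ are the \emph{children} of $\Delta_w$; their closures lie in $\Delta_w$. For $B\subset\mathbb N_0$ put $\Delta(B)=\bigcup_{i\in B}\Delta_i$ and $q(B)=\sum_{i\in B}q_i$. A \emph{block} is a non-empty finite set of consecutive digits. We write $\log$ for $\log_2$, and $C$ for positive constants which may change from line to line.

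The digits $x_1,x_2,\dots$ of $x$ are independent with distribution $Q_\infty$ under Lebesgue measure $\PP$. Thus $S_n(x)=-\log q_{x_1\dots x_n}$ is a random walk, and its mean step is the entropy $-\sum q_i\log q_i$. Let $\mathbf q=\max q_i$. For any $r$, a point lies in at most $C_1=1+1/\log(1/\mathbf q)$ cylinders with lengths in $[r/2,r]$.

A union of cylinders is called \emph{$\Phi$-open}. An interval $[a,b)$ is \emph{rational} if $a$ and $b$ are end-points of cylinders. Rational intervals are $\Phi$-open. Since gauges are continuous, $H^g$ can be calculated with rational intervals only.

The \emph{net content} $M^h(E)$ is the infimum of the $h$-volumes of all coverings of $E$ by cylinders. Disjoint coverings suffice. The content is countably subadditive and has the same null sets as $H^h(\cdot,\Phi)$. Since
\begin{equation}\label{gauge}
\rho h(r)\le h(\rho r)\le h(r)\qquad(0<\rho\le1),
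\end{equation}
subcylinders which cover almost all of a cylinder $D$ have $h$-volume at least $h(|D|)$. In particular $M^h(D)=h(|D|)$. With $h_\rho(r)=h(\rho r)$ we have
\begin{gather}
M^h(F_w(E))=M^{h_{q_w}}(E)\ge q_wM^h(E),\label{scale}\\
M^h(E\cap\Delta_w)=\min\Big\{h(q_w),\ \sum_iM^h(E\cap\Delta_{wi})\Big\}.\label{rec}
\end{gather}
Hence $M^h(\Delta(B))=\min\{h(1),\sum_{i\in B}h(q_i)\}$.

A set $G$ is \emph{$h$-full} if $M^h(G\cap D)=h(|D|)$ for all $D\in\Phi$. Let $\mathcal G^h$ be the class of countable intersections of $h$-full $\Phi$-open sets.

\begin{lemma}\label{L1}
\textup{(a)} If $\Phi$-open sets $E_n$ increase to $E$, then $M^h(E_n)\to M^h(E)$.

\textup{(b)} If $M^h(G\cap D)\ge c|D|$ for some $c>0$ and all $D\in\Phi$, then $G$ is $h$-full.

\textup{(c)} Every $E\in\mathcal G^h$ is $h$-full. If moreover $h(r)/r\to\infty$ as $r\to0$, then $H^h(E\cap D,\Phi)=\infty$ for all $D\in\Phi$.

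The same holds with the net of half-open dyadic intervals in place of $\Phi$.
\end{lemma}

\begin{proof}
The following arguments apply to both nets.

(a) By monotone convergence, $\sigma(D)=\lim M^h(E_n\cap D)$ satisfies the recursion \eqref{rec}. The maximal cylinders with $\sigma(D)=h(|D|)$ cover $E$. On any cylinder which strictly contains one of them, $\sigma$ is the sum of its values on the children. By induction on $n$, those of rank at most $n$ have $h$-volume at most $\sigma([0,1))$. So $M^h(E)\le\sigma([0,1))$.

(b) Let $\mathcal P$ be a disjoint covering of $G\cap D$ by subcylinders of $D$, with finite $h$-volume. The function $\varphi=\sum_{P\in\mathcal P}h(|P|)|P|^{-1}\mathbf 1_P$ is integrable. Suppose that $x\in D$ is not covered and that $D'\subset D$ is a cylinder containing $x$. Every $P$ which meets $D'$ lies in $D'$, so the mean of $\varphi$ over $D'$ is at least $c$. But $\varphi(x)=0$. By the martingale convergence theorem such points form a Lebesgue null set. Hence the $h$-volume of $\mathcal P$ is at least $h(|D|)$.

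(c) Let $E=\bigcap G_n$ with $G_n$ $h$-full and $\Phi$-open. Let $\mathcal P$ be a family of subcylinders of $D$ with $h$-volume less than $h(|D|)$, and let $\sigma(D')$ be the $h$-volume of its members lying in $D'$. Call a cylinder $D'\subset D$ \emph{free} if it lies in no member of $\mathcal P$ and $\sigma(D')<h(|D'|)$. Then $D$ is free.

For a free $D'$, write $G_n\cap D'$ as a disjoint union of cylinders $D''$ whose closures lie in $D'$. One of them is free. Indeed, otherwise the members of $\mathcal P$ which contain some $D''$, together with the remaining cylinders $D''$, would cover $G_n\cap D'$ with $h$-volume at most $\sigma(D')<h(|D'|)$. Applying this for $n=1,2,\dots$, we obtain nested free cylinders. Their common point belongs to $E\cap D$ and to no member of $\mathcal P$. So $E$ is $h$-full.

A cylinder shorter than $D$ either lies in $D$ or misses it, so cylinders are measurable for $H^h(\cdot,\Phi)$. Splitting $D$ into cylinders of length at most $r$ now gives $H^h(E\cap D,\Phi)\ge|D|\,h(r)/r$.
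\end{proof}

Fix gauges $g$ and $h$. A rational interval $I$ is \emph{$K$-heavy} if $M^h(I)>Kg(|I|)$. Let $\Omega_K$ be the union of all $K$-heavy intervals.

\begin{theorem}\label{T1}
For any $Q_\infty$, the pair $(g,h)$ is separated if and only if
\[
\lim_{K\to\infty}M^h(\Omega_K)>0 .
\]
In this case there is a set $E\in\mathcal G^h$ such that $H^g(E)=0$ and $H^h(E\cap D,\Phi)=\infty$ for all $D\in\Phi$.
\end{theorem}

\begin{proof}
Let $H^g(E)=0$. No interval meeting $E\setminus\Omega_K$ is $K$-heavy, so $M^h(E\setminus\Omega_K)=0$ and $M^h(E)\le M^h(\Omega_K)$. If the limit is zero, the pair is therefore not separated.

Now let the limit be $c>0$. Then $h(r)/r\to\infty$, since otherwise $M^h(I)\le C|I|\le Cg(|I|)$ and $\Omega_K$ is empty for large $K$.

Fix $K$. By Lemma \ref{L1}(a), some finite union of $K$-heavy intervals has content at least $c/2$. A minimal subfamily with the same union splits into two disjoint families. So there are disjoint $K$-heavy intervals $I_1,\dots,I_n$ whose union has content at least $c/4$.

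We inspect these intervals in turn and select some of them. At each moment let $\sigma(D)$ be the sum of $M^h(I)$ over the selected intervals $I\subset D$. Call the cylinder $D$ \emph{saturated} if $\sigma(D)\ge h(|D|)$. An interval is selected unless it lies in a cylinder which is already saturated. At the end $\sigma(D)\le2h(|D|)$ for all $D$. Let $G$ be the union of the selected intervals, and let $s=\sigma([0,1))\le 2h(1)$.

All the $I_j$ are covered by the maximal saturated cylinders and the selected intervals not contained in them. Hence $s\ge c/4$. At most two selected intervals meet a given cylinder $P$ without lying in it. For any covering $\mathcal P$ of $G$ by cylinders we thus get
\[
s\le\sum_{P\in\mathcal P}\ \sum_{I\text{ selected}}M^h(I\cap P)\le4\sum_{P\in\mathcal P}h(|P|).
\]
So $M^h(G)\ge c/16$, while the selected intervals have $g$-volume at most $2h(1)/K$.

Given $\varepsilon>0$, choose such a set $G_w$ for every word $w$, with $g$-volumes adding up to less than $\varepsilon$. The $\Phi$-open set $G(\varepsilon)=\bigcup_wF_w(G_w)$ is a union of intervals of $g$-volume less than $\varepsilon$. By \eqref{scale}, $M^h(G(\varepsilon)\cap\Delta_w)\ge cq_w/16$ for all $w$, so $G(\varepsilon)$ is $h$-full by Lemma \ref{L1}(b). By Lemma \ref{L1}(c), the set $E=\bigcap_nG(1/n)$ has the required properties.
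\end{proof}

The set $\Omega_K$ involves all scales at once. To treat the scales one at a time, let $\mathcal J$ consist of the intervals $\Delta(B)$, where $B$ is a block, and of the \emph{tails} $T_v=[\inf\Delta_v,1)$, where $v$ is a possibly empty word without the digit $0$. The next lemma refines the splitting of an interval used in \cite{AKNT,LZ}.

\begin{lemma}\label{L2}
Every rational interval $I$ is covered by at most three intervals $F_w(J)$, $J\in\mathcal J$, of length at most $C_0|I|$, where $C_0=\max\{1/q_0,1/(1-q_0)\}$.
\end{lemma}

\begin{proof}
Consider the smallest cylinder containing $I$. Either $I$ is a right-hand part of it, or $I$ consists of at most three pieces: a right-hand part of a child, finitely many consecutive children, and a left-hand part of a child. The middle piece already has the required form.

A left-hand part of $\Delta_u$ lies in a smallest cylinder $\Delta_{u0\dots0}=F_{u0\dots0}(T_\emptyset)$, whose length is at most $|I|/q_0$.

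For a right-hand part $I'=[a,\sup\Delta_u)$, the expansion of $a$ begins with $uv0$, where $v$ contains no zeros. Then $I'\subset F_u(T_v)\subset I'\cup\Delta_{uv0}$ and $I'\supset\Delta_{uv}\setminus\Delta_{uv0}$. Hence $|F_u(T_v)|\le|I'|/(1-q_0)$.
\end{proof}

For $0<\rho\le1$ and $K>0$ put
\begin{gather*}
U_K(\rho)=\bigcup\{J\in\mathcal J:\ M^{h_\rho}(J)>Kg(\rho|J|)\},\\
f_K(\rho)=\rho^{-1}M^{h_\rho}(U_K(\rho)),\qquad
\Sigma_K=\sum_{k=0}^\infty f_K(2^{-k}).
\end{gather*}
It follows from \eqref{gauge} that
\begin{equation}\label{shift}
f_{\lambda^2K}(\rho)\le\lambda^2f_K(\rho')\qquad\text{if }\lambda^{-1}\le\rho/\rho'\le\lambda .
\end{equation}

\begin{theorem}\label{T2}
\textup{(a)} If $\Sigma_K<\infty$ for some $K$, then there is a constant $C$ such that $H^h(E,\Phi)\le CH^g(E)$ for all $E\subset[0,1)$.

\textup{(b)} If $Q_\infty$ has finite entropy and $\Sigma_K=\infty$ for all $K$, then $(g,h)$ is separated.

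\textup{(c)} If $\sum_ih(q_i)=\infty$, then $(g,h)$ is separated for every $g$.
\end{theorem}

\begin{proof}
(a) By \eqref{scale}, \eqref{shift} and the definition of $C_1$,
\[
\sum_wM^h\big(F_w(U_{4K}(q_w))\big)=\sum_wq_wf_{4K}(q_w)\le4C_1\Sigma_K<\infty .
\]
So the set $Z$ of points lying in infinitely many of the sets $F_w(U_{4K}(q_w))$ has net measure zero.

Let $X_\varepsilon$ be the set of points lying in no $4K$-heavy interval $F_w(J)$, $J\in\mathcal J$, of length at most $\varepsilon$. A member of $\mathcal J$ containing a point $y\in\Delta_i$ has length at least $\min\{q_i,1-y\}$. Hence each point outside $Z$ belongs to some $X_\varepsilon$.

Cover $E$ by rational intervals $I$ of length at most $\delta\le\varepsilon/C_0$. By Lemma \ref{L2}, $M^h(I\cap X_\varepsilon)\le12KC_0\,g(|I|)$. Cover each $I\cap X_\varepsilon$ by cylinders with $h$-volume at most $13KC_0\,g(|I|)$. The lengths of these cylinders tend to zero uniformly with $\delta$. Therefore $H^h(E\cap X_\varepsilon,\Phi)\le13KC_0H^g(E)$. The sets $X_\varepsilon$ are measurable and increase as $\varepsilon\downarrow0$, so (a) follows.

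(b) By Theorem \ref{T1} it suffices to show that $M^h(\Omega_K)\ge h(1)$ for each $K$. Let $\mathcal P$ be a disjoint covering of $\Omega_K$ by cylinders, with finite $h$-volume. If a maximal cylinder of $\Omega_K$ is covered by its own subcylinders, replace them by this cylinder. The volume does not increase, and now every cylinder contained in $\Omega_K$ lies in a member of $\mathcal P$. It is enough to prove that the uncovered set $X$ satisfies $\PP(X)=0$.

Let $w$ end with $0$, and let $\Delta_w$ meet $X$. The set $V_w=F_w(U_K(q_w))\subset\Omega_K$ is a union of cylinders $\Delta_{wu}$, where $u$ is either the digit $0$ or a non-empty word without zeros. A member of $\mathcal P$ which meets $V_w$ contains such a cylinder and lies strictly inside $\Delta_w$. So it is itself of the form $\Delta_{wu}$ with $u$ as above. It determines $w$, which is the longest proper prefix of $wu$ ending with $0$. Thus different sets $V_w$ are covered by disjoint subfamilies of $\mathcal P$. Summing over these words $w$, we get
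\begin{equation}\label{fin}
\int_X\ \sum_{n:\,x_n=0}f_K(2^{-S_n(x)})\,dx\le\sum_wq_wf_K(q_w)=\sum_wM^h(V_w)<\infty .
\end{equation}

The values of $S_n$ at the successive zeros of $x$ form a renewal process started at $0$. Its step $Y$ has finite mean by Wald's identity. For an integer $L\ge1$, let $A_k$ be the event that this process visits $(k,k+L]$. Decomposing according to its last value not exceeding $k$, we obtain
\[
1-\PP(A_k)\le C_1\sum_{l\ge0}\PP(Y>L+l)\qquad\text{for all }k\ge0 .
\]
If $\PP(X)>0$, we can therefore choose $L$ with $\PP(X\cap A_k)\ge\PP(X)/2$ for all $k$. A given value $S_n$ lies in at most $L$ of the intervals $(k,k+L]$. By \eqref{shift}, the integral in \eqref{fin} is then at least
\[
\frac{\PP(X)}{2L\,4^L}\sum_kf_{4^LK}(2^{-k})=\infty,
\]
a contradiction.

(c) For each digit $n\ge1$ we have $M^h(T_n)=h(1)$, while $|T_n|\to0$. Hence $M^h(\Omega_K)=h(1)$ for all $K$.
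\end{proof}

\begin{remark}
If $h(r)\ge cr\log(1/r)$ near zero, then either the entropy is finite or (c) applies. For such $h$ and \emph{every} $Q_\infty$, the pair $(g,h)$ is thus separated if and only if $\Sigma_K=\infty$ for all $K$. For general $h$ the entropy assumption cannot be weakened, as we now show.
\end{remark}

\begin{proposition}\label{P}
If $Q_\infty$ has infinite entropy, there is a non-separated pair $(g,h)$ with $\Sigma_K=\infty$ for all $K$.
\end{proposition}

\begin{proof}
By the elementary renewal theorem, $R(L):=\sum_{q_w>2^{-L}}q_w=o(L)$. Put $\chi(\delta)=\sum_i\min\{q_i,\delta\}$. As $\delta\to0$ we have $\chi(\delta)\to0$ and $\chi(\delta)/\delta\to\infty$. Also $\int_0^1\chi(\delta)\,d\delta/\delta=\infty$. So for every $\lambda>1$ there are arbitrarily small $\delta$ with $\chi(\lambda\delta)\le2\chi(\delta)$.

Let $A_0=L_0=1$. At step $j\ge1$ choose a digit $n_j\ge1$ so large that $L_j=|T_{n_j}|^{-1/2}$ satisfies
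\[
L_j\ge\max\{4L_{j-1},jA_{j-1}\},\qquad R(L_j)\le2^{-j}L_j,\qquad 2^{-L_j/2}\le L_j^{-2}.
\]
Put $r_j=2^{-L_j}$ and choose $\delta_j$ with
\[
\chi(\delta_j/r_j)\le2\chi(\delta_j),\qquad \chi(\delta_j)\ge2n_j\delta_j,\qquad
A_j:=\frac1{L_j\chi(\delta_j)}\ge2A_{j-1}.
\]
Let $\psi_j(r)=A_j\min\{r,\delta_j\}\le1/L_j$. Then $h=\sum_{j\ge1}\psi_j$ and $g(r)=\min_{j\ge1}A_{j-1}\max\{r,r_j\}$ are gauges.

Let $j$ be large, $L_j/4<k\le L_j/2$ and $\rho=2^{-k}$. Then $g(\rho|T_{n_j}|)\le\rho/(jL_j)$, whereas
\[
M^{h_\rho}(T_{n_j})\ge\rho\min\{h(1),A_j(\chi(\delta_j)-n_j\delta_j)\}\ge\rho/(2L_j).
\]
For $j>2K$ this gives $f_K(2^{-k})\ge1/(2L_j)$. Hence $\Sigma_K=\infty$.

Let $\mathcal P_j$ be the partition of $[0,1)$ into maximal cylinders of length at most $r_j$. For $l\ge j$,
\[
\sum_{P\in\mathcal P_j}\psi_l(|P|)\le\sum_{P\in\mathcal P_l}\psi_l(|P|)\le A_lR(L_l)\chi(\delta_l/r_l)\le2^{1-l}.
\]
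Suppose that $E$ is covered by intervals of $g$-volume $\varepsilon$. For each of them choose $j$ with $g(|I|)=A_{j-1}\max\{|I|,r_j\}$, and cover $I$ by the members of $\mathcal P_j$ which meet it. Their $(\psi_1+\dots+\psi_{j-1})$-volume is at most $6g(|I|)$. All indices used are at least some $j(\varepsilon)$, which tends to infinity as $\varepsilon\to0$. Hence $M^h(E)\le6\varepsilon+\sum_{j\ge j(\varepsilon)}2^{2-j}$, and the pair is not separated.
\end{proof}

For powers both the net content and the tails can be eliminated from the test.

\begin{theorem}\label{T3}
Let $Q_\infty$ be arbitrary, let $0<\alpha<\beta<1$, and let $W=W(\alpha,\beta)$ be the series in \eqref{W}. If $W<\infty$, then $H^\beta(E,\Phi)=0$ whenever $H^\alpha(E)<\infty$. If $W=\infty$, there is a set $E\in\mathcal G^\beta$ with $H^\alpha(E)=0$ and $H^\beta(E,\Phi)=\infty$.
\end{theorem}

\begin{proof}
Put
\begin{equation}\label{not}
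p=\frac{1-\beta}{\beta-\alpha},\qquad \nu(B)=\sum_{i\in B}q_i^\beta,\qquad
\nu_i^*=\sup_{\text{blocks }B\ni i}\frac{\nu(B)}{q(B)^\alpha},
\end{equation}
so that $W=\sum q_i^\beta(\nu_i^*)^p$. If $A:=\nu(\mathbb N_0)$ is infinite, then $W=\infty$, and Theorems \ref{T2}(c) and \ref{T1} apply. Let $A<\infty$. Then the entropy is finite, and $\nu(B)/A\le M^\beta(\Delta(B))\le\nu(B)$ for all $B\subset\mathbb N_0$.

Let $\lambda_k=2^{k(\beta-\alpha)}$. The set $U_K(2^{-k})$ is the union of those $J\in\mathcal J$ for which $M^\beta(J)>K\lambda_k|J|^\alpha$, and $f_K(2^{-k})=\lambda_k^pM^\beta(U_K(2^{-k}))$. The part of this union which comes from blocks contains $\Delta(\{i:\nu_i^*>AK\lambda_k\})$ and lies in $\Delta(\{i:\nu_i^*>K\lambda_k\})$. For any $t>0$, the series $\sum_k\lambda_k^p\,\nu(\{i:\nu_i^*>t\lambda_k\})$ converges if and only if $W<\infty$. So $W=\infty$ implies $\Sigma_K=\infty$ for all $K$, and the second assertion follows.

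Now let $W<\infty$. The blocks make a finite contribution to $\Sigma_1$, and we estimate the tails. Put $\tau_l=M^\beta([1-2^{-l},1))$ and $\kappa=\alpha p/(1+p)<\beta$. A tail with length in $(2^{-l-1},2^{-l}]$ enters the union $U_1(2^{-k})$ only if $\lambda_k<2^{(l+1)\alpha}\tau_l$. So the tails contribute at most
\begin{equation}\label{tails}
\sum_{l\ge0}\tau_l\sum_{k:\,\lambda_k<2^{(l+1)\alpha}\tau_l}\lambda_k^p\le C\sum_{l\ge0}(2^{\kappa l}\tau_l)^{1+p}.
\end{equation}

Let $B_l=\{i:\Delta_i\subset[1-2^{-l},1)\}$, $b_l=\nu(B_l)$ and $e_l=b_l^{1+p}-b_{l+1}^{1+p}$. For $i\in B_l$ we have $\nu_i^*\ge2^{l\alpha}b_l$. Hence
\[
W\ge\sum_l(b_l-b_{l+1})\,b_l^p\,2^{l\alpha p}\ge\frac1{1+p}\sum_le_l2^{l\alpha p}.
\]
Since $b_l^{1+p}=\sum_{j\ge l}e_j$, it follows that $(2^{\kappa l}b_l)\in\ell^{1+p}$.

Let $y=1-2^{-l}$. To cover $[y,1)$, take the largest cylinder of length at most $2^{-l}$ containing $y$. For each longer cylinder $\Delta_v\ni y$, add the children of $\Delta_v$ to the right of the one containing $y$. These children have total length at most $2^{-l}$. So if $2^{-j-1}<q_v\le2^{-j}$, their last digits belong to $B_{l-j-1}$. There are at most $C_1$ such words $v$ for each $j<l$. Therefore
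\[
2^{\kappa l}\tau_l\le2^{-l(\beta-\kappa)}+C\sum_{j=0}^{l-1}2^{-j(\beta-\kappa)}\,2^{\kappa(l-j-1)}b_{l-j-1}.
\]
By Young's convolution inequality the series in \eqref{tails} converges. Thus $\Sigma_1<\infty$.

Theorem \ref{T2}(a) and scaling give $H^\beta(E\cap\Delta_w,\Phi)\le Cq_w^{\beta-\alpha}H^\alpha(E\cap\Delta_w)$. It remains to sum over the words of length $n$ and let $n\to\infty$.
\end{proof}

From now on we write $\hat t=t/(1-t)$ for $0\le t<1$, and $\hat1=\infty$.

\begin{corollary}\label{C1}
Assume \eqref{poly}. Then $(g,r^{1/m})$ is separated for every gauge $g$. For $0<\alpha<\beta<1$, the pair $(r^\alpha,r^\beta)$ is separated if and only if $\hat\beta-\hat\alpha\le\frac1{m-1}$.
\end{corollary}

\begin{proof}
Theorem \ref{T2}(c) gives the first assertion and the case $\beta\le1/m$ of the second. Let $\beta>1/m$. A block of $n$ digits beginning with $j-1$ satisfies
\[
\nu(B)/q(B)^\alpha\asymp\min\{n,j\}^{1-\alpha}j^{-m(\beta-\alpha)}.
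\]
So $\nu_i^*\asymp(i+1)^{\max\{\sigma,0\}}$, where $\sigma=1-\alpha-m(\beta-\alpha)$. Hence $W=\infty$ if and only if $p\sigma\ge m\beta-1$. This is the stated inequality, because $p(1-\alpha)=1/(\hat\beta-\hat\alpha)$.
\end{proof}

\begin{corollary}\label{C2}
Assume \eqref{poly}. Let $h(r)=r\,2^{\omega(\log(1/r))}$ be a gauge, where $\omega$ is concave and $\omega(0)=0$. If $\omega(t)=O(\sqrt t)$ as $t\to\infty$, then
\[
H^h(E)\le H^h(E,\Phi)\le CH^h(E)\qquad\text{for all }E\subset[0,1).
\]
Otherwise there is a set with $H^h(E)=0$ and $H^h(E,\Phi)=\infty$.
\end{corollary}

\begin{proof}
Take $g=h$ and $\rho=2^{-k}$ with $k$ large.

Let $\omega(k)\le A\sqrt k$ and $\varepsilon=A/\sqrt k$. We may assume that $m(1-\varepsilon)\ge(m+1)/2$. Concavity gives $h(\rho r)\le h(\rho)r^{1-\varepsilon}$. Let the left end-point of $J\in\mathcal J$ lie in $\Delta_{j-1}$, and let $B=\{i:\Delta_i\cap J\ne\emptyset\}$. By \eqref{poly} we have $q(B)\le C|J|$ and
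\[
M^{h_\rho}(J)\le h(\rho)\sum_{i\in B}q_i^{1-\varepsilon}\le Cj^{m\varepsilon}h(\rho)q(B)\le Cj^{m\varepsilon}h(\rho|J|),
\]
with constants independent of $k$ and $J$. Fix $A'>2A/(m-1)$. If $j\le2^{A'\sqrt k}$, then $j^{m\varepsilon}\le2^{mAA'}$. So for a suitable fixed $K$ only intervals with $j>2^{A'\sqrt k}$ enter the union $U_K(\rho)$. Hence
\[
f_K(2^{-k})\le C\,2^{A\sqrt k}\sum_{j>2^{A'\sqrt k}}j^{-(m+1)/2}\le C\,2^{(A-A'(m-1)/2)\sqrt k}.
\]
Thus $\Sigma_K<\infty$, and Theorem \ref{T2}(a) applies.

Conversely, suppose that no set as in the statement exists. By Theorems \ref{T1} and \ref{T2}(b), $f_K(2^{-k})\to0$ for some $K$. We may assume that $\omega(t)\to\infty$. Put $\ell=\omega(k)$, $\gamma=m/(m-1)$, $j=\lceil2^{\ell/(m-1)}\rceil$ and $B=\{j,\dots,2j\}$. Then $q(B)\asymp2^{-\ell}$, and $q_i\asymp2^{-\gamma\ell}$ for $i\in B$. Therefore
\[
\rho^{-1}M^{h_\rho}(\Delta(B))\asymp\min\{2^\ell,2^{\omega(k+\gamma\ell)-\ell}\}\ge1 .
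\]
So for large $k$ the interval $\Delta(B)$ does not enter the union $U_K(\rho)$. This means that
\[
\min\{2\ell,\omega(k+\gamma\ell)\}\le\omega(k+\ell)+C .
\]
Since $h$ is a gauge, the right derivative $\omega'$ takes values in $[0,1]$ and decreases to a limit less than $1$. Hence $2\ell-\omega(k+\ell)\to\infty$, and so $\omega(k+\gamma\ell)-\omega(k+\ell)\le C$. At $t_k=k+\gamma\ell$ this gives $\ell\,\omega'(t_k)\le C$, while $\omega(t_k)\le(1+\gamma)\ell$. The sequence $t_k$ has bounded gaps. Therefore $\omega\omega'$ is bounded and $\omega(t)^2=O(t)$.
\end{proof}

\textbf{Open problem.} If the entropy is infinite and $\sum_ih(q_i)<\infty$, separated pairs are characterized here only by Theorem \ref{T1}. It would be useful to have an explicit test in this case too.

\section{On the joint values of the Hausdorff and net dimensions}

Say that a digit $i$ has \emph{class} $k$ if $2^{-k-1}<q_i\le2^{-k}$. For integers $0\le l\le k$ and $n\ge1$, let $N=N(k,l,n)$ be the number of half-open dyadic intervals of length $2^{-l}$ which contain at least $n$ points $\inf\Delta_i$ with $i$ of class $k$. Let $\Theta$ be the set of limit points, as $k\to\infty$, of the triples
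\[
\Big(\frac lk,\ \frac{\log n}k,\ \frac{\log N}k\Big),\qquad N\ge1 .
\]
Since $N\le2^l$ and $n\le2^{k-l+1}$, the set $\Theta$ is compact and its points $(\xi,\eta,\zeta)$ satisfy $0\le\zeta\le\xi\le1-\eta\le 1$.

Let $\theta=\inf\{s>0:\sum q_i^s<\infty\}$. If $c_k$ is the number of digits of class $k$, then $\theta=\limsup k^{-1}\log c_k$. As $nN\le c_k$, we have $\eta+\zeta\le\theta$ on $\Theta$. The choices $l=0$ and $l=k$ show that $(0,\theta,0)$ and $(1,0,\theta)$ belong to $\Theta$. For $\theta<1$ put
\[
\Psi_Q(a)=\max_{(\xi,\eta,\zeta)\in\Theta}\frac{\eta+a(\xi-\zeta)}{1-\eta-\zeta},\qquad 0\le a<\infty .
\]
For $\theta=1$ put $\Psi_Q\equiv\infty$. In both cases let $\Psi_Q(\infty)=\infty$. When $\theta<1$, the function $\Psi_Q$ is a maximum of affine functions with slopes in $[0,1]$, one of which is the identity. In particular it is continuous and non-decreasing.

\begin{theorem}\label{T4}
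Let $Q_\infty$ be arbitrary and $\alpha,\beta\in[0,1]$. A set $E\subset[0,1)$ with $\dim_HE=\alpha$ and $\dim_H(E,\Phi)=\beta$ exists if and only if
\[
\hat\alpha\le\hat\beta\le\Psi_Q(\hat\alpha).
\]
\end{theorem}

\begin{proof}
We first locate the threshold for the convergence of $W$. Let $0<\alpha<\beta<1$, $a=\hat\alpha$, $b=\hat\beta$, and use the notation \eqref{not}. Put
\begin{equation}\label{Lam}
\Lambda=(1+b)\log n+(b-a)\log N+al-bk .
\end{equation}
Since $p(b-a)=1+a$, we have
\[
Z(k,l,n):=N\,(n2^{-k\beta})^{1+p}\,2^{l\alpha p}=2^{\Lambda/(b-a)}.
\]
The limit points of $\Lambda/k$ are the numbers $\eta+a(\xi-\zeta)-b(1-\eta-\zeta)$ with $(\xi,\eta,\zeta)\in\Theta$.

\emph{Step 1: if $b<\Psi_Q(a)$, then $W=\infty$.}
The cylinders $\Delta_i$ of class $k$ which begin in one dyadic interval of length $2^{-l}$ lie in some $\Delta(B)$, where $B$ is a block with $q(B)\le2^{1-l}$. So at least $nN$ digits of class $k$ satisfy $\nu_i^*\ge\frac14n2^{-k\beta+l\alpha}$. Hence $Z(k,l,n)\le CW$. But $\Lambda/k$ has a positive limit point, so $Z$ is unbounded.

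\emph{Step 2: if $b>\Psi_Q(a)$, then $W<\infty$.}
Now $Z(k,l,n)\le C2^{-\varepsilon k}$ for some $\varepsilon>0$. Let $\mu$ be the measure with density $q_i^{\beta-1}$ on each $\Delta_i$, and let $\mu_k$ be its part corresponding to the digits of class $k$. We use a dyadic energy of the kind considered in \cite{HW}:
\[
\|\mu\|^{1+p}=\sum_{P}\mu(P)^{1+p}|P|^{-\alpha p},
\]
where $P$ runs over the dyadic subintervals of $[0,1)$. For a block $B$, the interval $\Delta(B)$ lies in $P\cup P^+$, where $|P|<2q(B)$ and $P^+$ is the right neighbour of $P$. Replacing the supremum in $(\nu^*_i)^p$ by a sum, we get
\[
W\le C\sum_P\mu(P\cup P^+)^{1+p}|P|^{-\alpha p}\le C\|\mu\|^{1+p}.
\]
By Minkowski's inequality, $\|\mu\|\le\sum_k\|\mu_k\|$.

Consider the terms of $\|\mu_k\|^{1+p}$ with $|P|=2^{-l}$. If $l\le k$, then $\mu_k(P)$ is at most $2^{-k\beta}$ times the number of cylinders $\Delta_i$ of class $k$ which begin in $P$ or in its left neighbour. So these terms add up to at most
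\[
C\sum_{j=0}^{k+1}Z(k,l,2^j)\le C(k+2)2^{-\varepsilon k}.
\]
If $l>k$, we use $\mu_k(P)\le2\cdot2^{k(1-\beta)-l}$ and $\mu_k([0,1))\le2N(k,k,1)2^{-k\beta}$. The terms then add up to at most $CZ(k,k,1)\,2^{-(l-k)(1-\alpha)p}$. Hence $\|\mu_k\|^{1+p}\le C(k+2)^22^{-\varepsilon k}$, and $W<\infty$.

\emph{Step 3: necessity.}
Let $E$ have dimensions $\alpha,\beta\in[0,1]$. Clearly $\alpha\le\beta$, and we may assume that $\alpha<1$ and $\theta<1$. If $\alpha<\alpha'<\beta'<1$ and $\widehat{\beta'}>\Psi_Q(\widehat{\alpha'})$, then Step 2 and Theorem \ref{T3} give $\beta\le\beta'$. By continuity, $\hat\beta\le\Psi_Q(\hat\alpha)$.

\emph{Step 4: sufficiency.}
For $x\ne y$ let $\varrho(x,y)$ be the length of the smallest cylinder containing both points. This is a complete separable metric on $[0,1)$. Its open sets are the $\Phi$-open sets, and its $s$-dimensional Hausdorff measure is $H^s(\cdot,\Phi)$. We use Howroyd's theorem \cite{How}: in a complete separable metric space, a Borel set of positive $s$-dimensional Hausdorff measure contains a compact set of positive finite measure.

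On the set of points whose digits do not exceed $n$ we have
\[
q_{n+1}\min_{i\le n}q_i\cdot\varrho(x,y)\le|x-y|\le\varrho(x,y).
\]
So the two dimensions agree on all its subsets. The dimension of this self-similar set solves $\sum_{i\le n}q_i^s=1$ and tends to $1$ with $n$. Hence for each $\alpha\in(0,1)$ there is a set $X_\alpha$ with both dimensions equal to $\alpha$. For $\alpha=0$ and $\alpha=1$ this is obvious.

Let $\alpha<\beta$ and $\hat\beta\le\Psi_Q(\hat\alpha)$. Fix $s\in(\alpha,\beta)$. By Step 1 and Theorem \ref{T3}, for every $\alpha'\in(\alpha,s)$ the class $\mathcal G^s$ contains an $H^{\alpha'}$-null set. Intersect these sets along a sequence $\alpha'\downarrow\alpha$. By Lemma \ref{L1}(c) and Howroyd's theorem, the intersection contains a set $E_s$ with $\dim_HE_s\le\alpha$ and $\dim_H(E_s,\Phi)=s$. The union of $X_\alpha$ and of the sets $E_s$ along a sequence $s\uparrow\beta$ has the required dimensions.
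\end{proof}

\begin{remark}
We have $\Psi_Q(0)=\hat\theta$, and $\Psi_Q$ is the identity exactly when $\theta=0$. This is another form of the faithfulness criterion of \cite{LZ}. Under \eqref{poly}, Corollary \ref{C1} and Steps 1 and 2 give $\Psi_Q(a)=a+\frac1{m-1}$. In general no single exponent describes the loss of dimension, as the next theorem shows.
\end{remark}

\begin{theorem}\label{T5}
A function $\Psi$ on $[0,\infty)$ equals $\Psi_Q$ for some $Q_\infty$ if and only if either $\Psi\equiv\infty$, or $\Psi$ is finite, convex and non-decreasing, and $\Psi(a)-a$ is non-negative and non-increasing.
\end{theorem}

\begin{proof}
Necessity follows from the description of $\Psi_Q$ as a maximum of affine functions. The function $\Psi\equiv\infty$ arises from $q_i\asymp(i+2)^{-1}\log^{-2}(i+2)$, and the identity arises from $q_i=2^{-i-1}$. Let $\Psi$ be any other function as in the statement.

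At a point $a>0$ with $\Psi(a)>a$, a supporting line $c+sa$ has $c>0$ and $0\le s\le1$. For small $\varepsilon>0$ the line $(1-2\varepsilon)(c+sa)+\varepsilon a$ also lies below $\Psi$, and its slope is in $(0,1)$. Consequently
\[
\Psi(a)=\max\Big\{a,\ \sup_j(c_j+s_ja)\Big\}
\]
for some sequence with $c_j>0$ and $0<s_j<1$. We may assume that each pair $(c_j,s_j)$ is repeated infinitely often.

For $(c,s)=(c_j,s_j)$ and a large integer $L=L_j$, put
\[
\xi=\frac s{1+c},\qquad d=\frac c{1+c-s},\qquad t=\lfloor dL(1/\xi-1)\rfloor .
\]
Then $\xi,d\in(0,1)$ and $d(1-\xi)=c/(1+c)$. In an interval of length $2^{-L}$ perform $t$ steps of the symmetric Cantor construction with ratio $2^{-1/d}$. The $2^t$ remaining intervals and all the removed gaps form the $j$-th \emph{cluster}. Place the clusters one after another in $[0,1)$, following a first interval of length $1-\sum_j2^{-L_j}$. The lengths of all these intervals, read from left to right, form $Q_\infty$.

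Below, implied constants may depend on $(c,s)$ but not on $L$. The classes in a cluster satisfy $L\le k\le L/\xi+O(1)$. Let $L_j$ grow so fast that different clusters have no common class and the implied constants are $o(L_j)$.

All end-points in a cluster belong to the limiting Cantor set, which has dimension $d$. The left end-points of class $k$ are $2^{-k-1}$-separated. With $l'=\max\{l,L\}$ we therefore have, whenever $N\ge1$,
\[
\log N\le d(l'-L)+O(1),\qquad \log n\le d(k-l')+O(1).
\]
Fix $a\ge0$ and put $b=\Psi(a)\ge a$. The quantity \eqref{Lam} satisfies
\[
\Lambda\le(1+b)d(k-l')+(b-a)d(l'-L)+al'-bk+o(k).
\]
The main term is affine in $(l',k)$, and this point is within $O(1)$ of the triangle $L\le l'\le k\le L/\xi$. On the side $l'=k$ the main term equals $(b-a)(d(k-L)-k)\le0$. At the remaining vertex $(L,L/\xi)$ it equals $k(c+sa-b)/(1+c)\le0$. So all limit points of $\Lambda/k$ are non-positive. This excludes $(0,1,0)\in\Theta$ and gives $\Psi_Q(a)\le\Psi(a)$.

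On the other hand, the $2^t$ remaining intervals have class $L/\xi+O(1)$, and at least half of them begin in one dyadic interval of length $2^{-L}$. Hence $(\frac s{1+c},\frac c{1+c},0)\in\Theta$, which gives $\Psi_Q(a)\ge c+sa$. Since also $\Psi_Q(a)\ge a$, we get $\Psi_Q=\Psi$.
\end{proof}

\begin{corollary}
For each $\theta\in(0,1)$ there is a non-faithful family $\Phi$ which gives the correct dimension of every set with $\dim_HE\ge\theta$.
\end{corollary}

\begin{proof}
Take $\Psi(a)=\max\{a,\hat\theta\}$ in Theorems \ref{T5} and \ref{T4}.
\end{proof}

\section{Hausdorff measures of the set of $Q_\infty$-non-normal numbers}

Let $L(Q_\infty)$ be the set of essentially non-normal numbers, that is, of those $x$ for which no digit has an asymptotic frequency. The dyadic version of Lemma \ref{L1} sharpens the equality $\dim_HL(Q_\infty)=1$ of \cite{AKNT}. The idea of treating several expansions at once through large intersection classes is due to F\"arm \cite{Farm}.

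\begin{theorem}\label{T6}
Let $h$ be a gauge, and let $\underline d(h)=\liminf_{r\to0}\frac{\log h(r)}{\log r}$.

\textup{(a)} If $\underline d(h)<1$, then $H^h\big(I\cap\bigcap_nL(Q_\infty^{(n)})\big)=\infty$ for every sequence of stochastic vectors $Q_\infty^{(n)}$ and every non-degenerate interval $I\subset[0,1)$.

\textup{(b)} If $\underline d(h)\ge1$ and $\sum_i q_i^s<\infty$ for some $s<1$, then $H^h(L(Q_\infty))=0$.
\end{theorem}

\begin{proof}
(a) Choose $\delta>0$ and $r_k\downarrow0$ with $h(r_k)\ge r_k^{1-\delta}$. In particular $h(r)/r\to\infty$. Fix one vector $Q_\infty$ and a digit $i$, and put
\[
n_k=\Big\lceil\frac{\log r_k}{\log\mathbf q}\Big\rceil,\qquad
m_k=\Big\lfloor\frac{\delta\log r_k}{\log(q_iq_{i+1})}\Big\rfloor .
\]
Let $u_k$ consist of $m_k$ digits $i$ followed by $m_k$ digits $i+1$. Then $q_{u_k}\ge r_k^\delta$. Let $G_k$ be the union of the interiors of the cylinders $\Delta_{wu_k}$ over all words $w$ of length $n_k$.

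The ratio $m_k/n_k$ has a positive limit. So if the digit $i$ has a frequency in $x$, its proportions in the positions $(n_k,n_k+m_k]$ and $(n_k+m_k,n_k+2m_k]$ both tend to this frequency. For $x\in G_k$ these proportions are $1$ and $0$. Hence $i$ has no frequency at any point of $\limsup G_k$.

Let $\mu_k$ be Lebesgue measure on $G_k$ divided by $q_{u_k}$. For words $w$ of length $n_k$ we have $\mu_k(\Delta_w)=q_w\le r_k$. So $|\mu_k(P)-|P||\le2r_k$ for every interval $P\subset[0,1)$. If $|P|\ge r_k$, then $\mu_k(P)\le3|P|\le3h(|P|)/h(1)$. If $|P|<r_k$, then $\mu_k(P)\le r_k^{-\delta}|P|\le h(|P|)$.

Thus for every dyadic interval $D$ and every $k_0$, the dyadic $h$-content of $D\cap\bigcup_{k\ge k_0}G_k$ is at least $c\lim_k\mu_k(D)=c|D|$, where $c=\min\{1,h(1)/3\}$. By Lemma \ref{L1}(b), $\limsup G_k$ belongs to the dyadic class $\mathcal G^h$. So does the intersection of these sets over all digits and all the given vectors. The dyadic net measure is comparable to $H^h$, so Lemma \ref{L1}(c) proves (a).

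(b) Fix a digit $i$, a sign $\pm$ and $\varepsilon>0$. Put
\[
\psi(\beta,t)=\sum_jq_j^\beta\exp\big(t(\pm(\mathbf 1_{\{j=i\}}-q_i)-\varepsilon)\big).
\]
For small $t>0$ we have $\psi(1,t)<1$. By dominated convergence, $\psi(\beta,t)<1$ for some $\beta<1$. Consider the words $w$ of length $n$ in which the number $N_i$ of digits $i$ satisfies $\pm(N_i-nq_i)\ge\varepsilon n$. The sum of $q_w^\beta$ over them is at most $\psi(\beta,t)^n$. So the points with infinitely many such prefixes form an $H^\beta$-null set. This set is $H^h$-null, since $h(r)\le r^\beta$ for small $r$. Countably many such sets cover $L(Q_\infty)$.
\end{proof}

\begin{remark}
For $\theta<1$, and in particular under \eqref{poly}, Theorem \ref{T6} determines $H^h(L(Q_\infty))$ for every gauge. We do not treat the case where $\theta=1$ and $\underline d(h)=1$.
\end{remark}

\end{document}
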